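\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\def\phi{\varphi}
\def\fm{{\mathfrak m}}
\def\TT{{\bf T}}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\begin{center}
{\Large\sc Minors of a Hilbert--Burch matrix and the linear type property: an elementary proof}
\footnotetext{AMS Mathematics Subject Classification (2020). Primary 13A30; Secondary 13C40, 13D05, 14N20.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $I$ be a perfect ideal of codimension two in a polynomial ring, and let $J\subset I$ be generated by the maximal minors fixing a block of rows of its Hilbert--Burch matrix. A theorem of Lira, Oliveira, Ramos and Simis decides when $J$ is of linear type and gives a condition for it to be a reduction of $I$. We prove this theorem by embedding the symmetric algebra of $J$ in the cokernel of one matrix, and showing by a short induction that this cokernel has no torsion. The argument uses no generic matrices, determinantal complexes or approximation complexes. As a consequence, we recover the linear type property of the gradient ideal of a generic hyperplane arrangement.
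\end{abstract}

\section*{Introduction}

This note concerns a perfect ideal $I$ of codimension two in $R=k[x_1,\ldots,x_d]$, together with the subideal $J$ generated by $d$ of the maximal minors of its Hilbert--Burch matrix $\phi$. Suppose that the rows common to these $d$ minors are linear and that $I/J$ has finite length. Lira, Oliveira, Ramos and Simis proved the following \cite[Theorem 3.9]{LORS}. The conditions ``$I$ satisfies $G_d$'', ``$J$ satisfies $G_\infty$'' and ``$J$ is of linear type'' are equivalent, and $J$ is a reduction of $I$ if all of $\phi$ is linear. They deduced the generic case of a conjecture of Burity, Simis and Toh\u{a}neanu \cite{BST} on gradient ideals of hyperplane arrangements. For arbitrary arrangements, Nasrollah Nejad and Simis have since disproved that conjecture in every rank $\geq 4$ \cite{NS}.

The hard implication is that $G_d$ gives linear type. The proof in \cite{LORS}, which is the only one we have found in the literature, shows first that the symmetric algebra of $J$ is Cohen--Macaulay. It does so by specializing from a generic matrix, and it rests on three theorems about symmetric algebras: the Andrade--Simis theorem for the generic case \cite[Theorem C]{AnSi}, the Huneke--Rossi dimension formula \cite[Theorem 2.6]{HR}, and a criterion from the Herzog--Simis--Vasconcelos theory of approximation complexes \cite[Proposition 8.5]{HSV}.

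We use none of these. Writing down the syzygies of $J$ shows that its symmetric algebra is a cyclic submodule of the cokernel of an explicit matrix. So it is enough that this cokernel have no $R$-torsion, and that is read off from the heights of its associated primes. Apart from the Hilbert--Burch theorem, the main inputs are the Auslander--Buchsbaum formula and the theorem on the dimension of fibers. Cohen--Macaulayness of the Rees algebra comes afterwards, as a corollary.

The sections are arranged as follows. Section~\ref{notation} lists the textbook facts that are used.

Section~\ref{trade} bounds the projective dimension of a cokernel of expected codimension. The bound is due to Buchsbaum and Rim \cite{BR}, who obtain it from their complex. Since it carries all the homological content of the theorem, we prove it in full, without constructing a resolution. The device of deleting a column and then a row is borrowed from the liaison proofs of the generalized Gaeta theorem (\cite[Theorem 3.6]{KMMNP}, \cite[Theorem 4.1]{Har}), where it is applied to ideals of minors. For cokernels it requires no determinantal identities.

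Section~\ref{minors} proves the theorem and its application to arrangements. The matrix used there appears in \cite[proof of Proposition 3.6]{LORS} for three-generated $J$, and a similar one appears in the work of Kahle, Schenck, Sturmfels and Wiesmann \cite{KSSW}. Those authors work with its maximal minors, and we work with its cokernel. At no extra cost, $J$ may have fewer than $d$ generators and no row of $\phi$ has to be linear.

The main statements are Theorem~\ref{main} and Theorem~\ref{arrangement}. They contain Theorems 3.9 and 3.10 of \cite{LORS}, respectively.

\section{Notation}\label{notation}

Throughout, $k$ is a field, $R$ and $S$ are polynomial rings over $k$ in finitely many variables, and $\kappa(P)$ is the residue field at a prime $P$. For a finitely generated module $N$, we write $\pd N$ for its projective dimension and $\codim N$ for the least height of a prime in its support, with $\codim 0=\infty$. The minimal number of generators is denoted by $\mu$.

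A nonzero ideal $J\subset R$ is of {\em linear type} if the natural map $\mathcal{S}_R(J)\to\mathcal{R}_R(J)$ from its symmetric algebra onto its Rees algebra is injective. It satisfies the Artin--Nagata condition $G_s$ \cite{AN} if $\mu(J_P)\leq\Ht P$ for all primes $P\supset J$ of height less than $s$. Equivalently, this inequality holds for all nonzero primes of height less than $s$. Condition $G_\infty$ means $G_s$ for every $s$.

We use the following standard facts.

\begin{enumerate}
\item[(F1)] Every associated prime of $N$ has height at most $\pd N$. This is immediate from the Auslander--Buchsbaum formula \cite[Theorem 19.9]{Eis}.

\item[(F2)] For an exact sequence $0\to N'\to N\to N''\to 0$,
$$\pd N'\leq\max\{\pd N,\ \pd N''-1\},\qquad \pd N''\leq\max\{\pd N,\ \pd N'+1\}.$$

\item[(F3)] If $k$ is algebraically closed, the general fiber of a polynomial map $k^s\to k^m$ is empty or has dimension $s-m$.

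\item[(F4)] The kernel of $\mathcal{S}_R(J)\to\mathcal{R}_R(J)$ is the $R$-torsion of $\mathcal{S}_R(J)$. Also, linear type implies $G_\infty$, because the special fiber of $J_P$ is then a polynomial ring in $\mu(J_P)$ variables, while its dimension is at most $\Ht P$ \cite[Proposition 5.1.6]{HS}.

\item[(F5)] If $J\subset I$ and $KI\subset KJ$ for a nonzero ideal $K\subset R$, then $J$ is a reduction of $I$. This is the determinant trick \cite[Corollaries 1.1.8 and 1.2.5]{HS}.
\end{enumerate}

\section{Trading a column for a row}\label{trade}

The idea of this section is that deleting a column of a matrix gives a module $N$ with two quotients by isomorphic cyclic submodules. One quotient is the original cokernel, and the other is the cokernel of a smaller matrix.

\begin{Proposition}[Buchsbaum--Rim]\label{cokernel}
Let $M$ be an $r\times m$ matrix over $S$, with $0\leq r\leq m$. Set $c=m-r+1$ and $C=\coker(M\colon S^m\to S^r)$. If $\codim C\geq c$, then $\pd C\leq c$. In particular, every associated prime of $C$ has height $c$.
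\end{Proposition}

\begin{proof}
The last assertion follows from the first and (F1). Extending $k$ changes neither $\codim C$ nor $\pd C$, so we may take $k$ algebraically closed. We induct on $m$. If $r=0$ then $C=0$. If $r=m>0$ then $C$ is torsion, so $M$ is injective and $\pd C\leq 1$.

Let $0<r<m$. Let $M'$ be $M$ without its last column, put $N=\coker M'$, and let $u\in N$ be the class of that column. Thus $C=N/Su$.

\medskip

{\sc Claim 1.} After column operations over $k$, $\codim N\geq c-1$.

\medskip

Let $q=\dim S$ and consider the map
$$\pi\colon k^r\times k^q\lar k^m,\qquad (v,p)\longmapsto v\,M(p),$$
where $v$ is a row vector. By (F3) there is $\lambda\neq 0$ such that $\pi^{-1}(\lambda)$ is empty or has dimension $q-(c-1)$. After column operations, $\lambda=(0,\ldots,0,1)$. If a point $p\in k^q$ lies in $\Supp N$, then $vM'(p)=0$ for some $v\neq 0$, so $vM(p)$ is a scalar multiple of $\lambda$. If the scalar is zero, $p$ lies in $\Supp C$. Otherwise $p$ lies in the projection of $\pi^{-1}(\lambda)$ to $k^q$. Both sets have codimension at least $c-1$, which proves the claim.

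\medskip

By induction, $\pd N\leq c-1$. Hence $\Ass N$ consists exactly of the primes of height $c-1$ in $\Supp N$. As $C$ vanishes at these primes, $u$ generates $N_P$ for every $P\in\Ass N$.

\medskip

{\sc Claim 2.} After row operations over $k$, the class $w\in N$ of the last basis vector of $S^r$ also generates $N_P$ for every $P\in\Ass N$.

\medskip

For each such $P$, the space $N\otimes\kappa(P)$ has dimension one and is spanned by the image of $k^r\subset S^r$. So the vectors of $k^r$ with zero image form a proper subspace. Choose a nonzero vector outside these finitely many subspaces and make it the last basis vector. The claim follows from Nakayama's lemma.

\medskip

By Claim 2, $\codim N/Sw\geq c$. The module $N/Sw$ is the cokernel of the $(r-1)\times(m-1)$ matrix obtained from $M'$ by deleting the last row. By induction, $\pd N/Sw\leq c$, and then (F2) gives $\pd Sw\leq c-1$.

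Finally, if $g\in S$ annihilates $u$ or $w$, then $gN$ vanishes at every associated prime of $N$, so $gN=0$. Therefore
$$Su\simeq S/(0:N)\simeq Sw.$$
Thus $\pd Su\leq c-1$, and (F2) gives $\pd C=\pd N/Su\leq c$.
\end{proof}

\section{Minors fixing a block of rows}\label{minors}

\subsection{The data}\label{data}

Let $R=k[x_1,\ldots,x_d]$ be standard graded, with $\fm=(x_1,\ldots,x_d)$. Fix $2\leq a\leq n-1$ and an $n\times(n-1)$ matrix
$$\phi=\begin{bmatrix}\Phi_1\\ \Phi_2\end{bmatrix},$$
where $\Phi_1$ has $a$ rows of forms of degree $\epsilon_1\geq 1$, and $\Phi_2$ has $n-a$ rows of forms of degree $\epsilon_2\geq1$. Let $f_1,\ldots,f_n$ be the signed maximal minors of $\phi$, with $f_i$ omitting row $i$, and set
$$I=(f_1,\ldots,f_n),\qquad J=(f_1,\ldots,f_a).$$
We assume that
\begin{equation}\label{hyp}
\Ht I=2\qquad\text{and}\qquad \Ht I_{n-a}(\Phi_2)\geq a,
\end{equation}
where $I_{n-a}(\Phi_2)$ is the ideal of maximal minors of $\Phi_2$. The setting of \cite[Theorem 3.9]{LORS} is the case $a=d$, $\epsilon_2=1$.

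By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis}, the columns of $\phi$ generate the syzygies of $f_1,\ldots,f_n$. Hence $I/J\simeq\coker\Phi_2$, and the second condition in \eqref{hyp} is equivalent to
\begin{equation}\label{agree}
J_P=I_P\quad\text{for every prime $P$ of height less than $a$.}
\end{equation}

\subsection{A bordered matrix}

Let $\TT=[T_1\ \cdots\ T_a]$ be a row of new variables and let $S=R[\TT]$. Write $\mathcal{S}_R(J)=S/\mathcal{L}$, where $\mathcal{L}$ is generated by the forms $\TT b$ with $b\in R^a$ a syzygy of $f_1,\ldots,f_a$. Consider the $(n-a+1)\times(n-1)$ matrix
$$M=\begin{bmatrix}\TT\Phi_1\\ \Phi_2\end{bmatrix}$$
over $S$, and put $C=\coker M$.

\begin{Lemma}\label{embed}
There is an exact sequence of $S$-modules
$$0\to\mathcal{S}_R(J)\lar C\lar (I/J)\otimes_RS\to 0.$$
\end{Lemma}

\begin{proof}
Let $e\in C$ be the class of the first basis vector. Then $C/Se$ is the cokernel of $\Phi_2$ over $S$, which is $(I/J)\otimes_RS$. The annihilator of $e$ is
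$$\{\TT\Phi_1z\mid z\in S^{n-1},\ \Phi_2z=0\}.$$
Since $S$ is free over $R$, this ideal is generated by those elements for which $z\in R^{n-1}$. On the other hand, $b\in R^a$ is a syzygy of $f_1,\ldots,f_a$ exactly when $\left[\begin{smallmatrix}b\\0\end{smallmatrix}\right]=\phi z$ for some $z\in R^{n-1}$, that is, when $b=\Phi_1z$ and $\Phi_2z=0$. So the annihilator is $\mathcal{L}$, and $Se\simeq\mathcal{S}_R(J)$.
\end{proof}

The description of the syzygies just used is the one in \cite[Proposition 3.1]{LORS}, where it is credited to \cite{AnSi}.

\subsection{The theorem}

\begin{Theorem}\label{main}
In the setting of Subsection~{\rm\ref{data}}$:$
\begin{enumerate}
\item[{\rm(a)}] $J$ satisfies $G_\infty$ if and only if $I$ satisfies $G_a$.
\item[{\rm(b)}] If $a=d$ and $\epsilon_1\geq\epsilon_2$, then $J$ is a reduction of $I$.
\item[{\rm(c)}] $J$ is of linear type if and only if $I$ satisfies $G_a$.
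\end{enumerate}
\end{Theorem}

\begin{proof}
(a) As in \cite{LORS}, the two ideals agree at primes of height less than $a$, and $\mu(J_P)\leq a\leq\Ht P$ at all other primes.

\medskip

(b) The ideal $J$ is generated in a single degree $\delta$, and $I$ is generated in degrees $\geq\delta$. By \eqref{agree} the graded module $I/J$ has finite length. Hence, for large $s$,
$$\fm^sI\subset I_{\geq\delta+s}=J_{\geq\delta+s}=\fm^sJ,$$
and (F5) applies.

\medskip

(c) If $J$ is of linear type, then $I$ satisfies $G_a$ by (F4) and (a). Conversely, suppose that $I$ satisfies $G_a$.

\medskip

{\sc Claim.} Let $Q\in\Supp C$ and $P=Q\cap R$. Then $\Ht Q\geq a-1$, and $\Ht Q\geq a$ if $P\neq 0$.

\medskip

Since $S$ is a polynomial ring over $R$, we have $\Ht Q=\Ht P+\Ht Q\kappa(P)[\TT]$. So we may assume that $\Ht P<a$. Then $J_P=I_P$, and Lemma~\ref{embed} shows that $Q\supset\mathcal{L}$. In $\kappa(P)[\TT]$, the ideal $\mathcal{L}$ yields $a-\mu(J_P)$ independent linear forms, namely the relations among the $a$ generators of the vector space $J\otimes\kappa(P)$. Therefore
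$$\Ht Q\geq\Ht P+a-\mu(I_P).$$
The right side is $a-1$ if $P=0$, and by $G_a$ it is at least $a$ if $P\neq0$. This proves the claim.

\medskip

Proposition~\ref{cokernel} now applies to $M$, with $c=a-1$. It shows that every associated prime of $C$ has height $a-1$. By the claim, every such prime meets $R$ in zero. Thus $C$ has no $R$-torsion, and neither has its submodule $\mathcal{S}_R(J)$. By (F4), $J$ is of linear type.
\end{proof}

\begin{Corollary}\label{CM}
If $I$ satisfies $G_a$, then $\mathcal{R}_R(J)$ is Cohen--Macaulay.
\end{Corollary}

\begin{proof}
Proposition~\ref{cokernel}, applied over $S$ to $M$ and to $\Phi_2$, gives $\pd C\leq a-1$ and $\pd\,(I/J)\otimes_RS\leq a$. By Lemma~\ref{embed} and (F2), $\mathcal{R}_R(J)=S/\mathcal{L}$ has projective dimension at most $a-1$. As a submodule of $C$, it has codimension at least $a-1$. So it is a perfect $S$-module, hence Cohen--Macaulay.
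\end{proof}

\subsection{Generic arrangements}

The hypotheses of Theorem~\ref{main} are known to hold for the gradient ideal of a generic arrangement (see \cite{BST}, \cite{BRST} and the proof of \cite[Theorem 3.10]{LORS}). We check them by a local computation with Euler's formula, of the kind also used in \cite{NS}.

\begin{Theorem}\label{arrangement}
Let $d\geq2$ and $n\geq d+1$, and suppose that ${\rm char}(k)\nmid n$. Let $\ell_1,\ldots,\ell_n\in R$ be linear forms, any $d$ of which are linearly independent, and let $F=\ell_1\cdots\ell_n$. Then the gradient ideal $J_F=(\partial F/\partial x_1,\ldots,\partial F/\partial x_d)$ is of linear type.
\end{Theorem}

\begin{proof}
Let $I=(F/\ell_1,\ldots,F/\ell_n)$. Its generators have no common factor and lie in $(\ell_1,\ell_2)$, so $\Ht I=2$. Up to a common sign, they are the signed maximal minors of the matrix with columns $\ell_i{\bf e}_i-\ell_n{\bf e}_n$, $1\leq i\leq n-1$, where ${\bf e}_1,\ldots,{\bf e}_n$ is the standard basis of $R^n$. The partial derivatives
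\begin{equation}\label{partials}
\frac{\partial F}{\partial x_j}=\sum_{i=1}^n\frac{\partial\ell_i}{\partial x_j}\,\frac{F}{\ell_i}
\end{equation}
are $k$-linear combinations of these minors, with a coefficient matrix of rank $d$. So row operations over $k$ produce a linear matrix $\phi$ whose first $d$ signed maximal minors generate $J_F$. It remains to check \eqref{agree} and $G_a$ for $a=d$.

Let $P$ be a prime of height less than $d$, and renumber so that $\ell_i\in P$ exactly when $i\leq t$. Any $d$ of the forms generate $\fm$, so $t<d$. Hence $\ell_1,\ldots,\ell_t$ are independent and $t\leq\Ht P$. By Euler's formula, $F\in J_F$.

If $t=0$, then $F\notin P$ and $(J_F)_P=I_P=R_P$. If $t>0$, choose coordinates with $\ell_i=x_i$ for $i\leq t$. For $i>t$ we have $F/\ell_i\in FR_P\subset(J_F)_P$. Consequently $I_P=(F/x_1,\ldots,F/x_t)R_P$, and \eqref{partials} gives $F/x_j\in(J_F)_P$ for $j\leq t$. Thus $(J_F)_P=I_P$ and $\mu(I_P)\leq t\leq\Ht P$. Theorem~\ref{main}(c) now applies.
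\end{proof}

\end{document}
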